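\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof. }}

\begin{document}

\title{Removable paths avoiding $m$ vertices: connectivity $m+O(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(m)$ denote the least $k$ such that, for any distinct vertices $a_1,\ldots,a_m,b_1,b_2$ of a $k$-connected graph $G$, some $b_1$-$b_2$ path $P$ avoids $a_1,\ldots,a_m$ and leaves $G-V(P)$ connected. Du, Li, Xie and Yu asked for the value of $f(m)$ and proved $f(m)\le 2m+2$. We show that $m+3\le f(m)\le m+16$ for all $m\ge 2$. In fact, connectivity $m+2$ suffices when the minimum degree is at least $m+16$, while connectivity $m+1$ does not suffice however large the minimum degree is. We also prove analogues for trees and for disjoint connected subgraphs.
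\end{abstract}

\section{Introduction}

All graphs are finite and simple; loops and parallel edges created by contraction are discarded. A nonempty set of vertices is {\it connected} if it induces a connected subgraph. A graph is {\it $(r,m)$-linked} if any two disjoint vertex sets of sizes $r$ and $m$ are contained in disjoint connected sets. Thus the $(2,2)$-linked graphs are the $2$-linked graphs, characterized by Seymour~\cite{Se80} and Thomassen~\cite{Th80}.

Tutte~\cite{Tu63} proved that any two vertices of a $3$-connected graph are joined by a path which avoids a given third vertex and whose deletion leaves a connected graph. Du, Li, Xie and Yu~\cite{DLXY} posed the problem of determining the least integer $f(m)$ with the following property: for every $f(m)$-connected graph $G$ and all distinct $a_1,\ldots,a_m,b_1,b_2\in V(G)$, there is a $b_1$-$b_2$ path $P$ in $G-\{a_1,\ldots,a_m\}$ such that $G-V(P)$ is connected. Results of Tutte, Jung~\cite{Ju70} and Xie~\cite{Xi19} give $f(1)=3$ and $f(2)=f(3)=6$. The linkage theorem of Thomas and Wollan~\cite{TW05} gives $f(m)\le 10m$, and this was improved to $f(m)\le 2m+2$ in \cite{DLXY}. Recently, Tang, Liu and Hong~\cite{TLH} showed that $2(m+r-1)$-connected graphs are $(r,m)$-linked, which for $r=2$ is again the bound $2m+2$.

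In this paper, we determine $f(m)$ up to an additive constant.

\begin{theo}\label{path}
Let $m\ge 1$, let $G$ be an $(m+2)$-connected graph with minimum degree at least $m+16$, and let $a_1,\ldots,a_m,b_1,b_2\in V(G)$ be distinct. Then $G-\{a_1,\ldots,a_m\}$ contains an induced $b_1$-$b_2$ path $P$ such that $G-V(P)$ is connected.
\end{theo}

The connectivity in Theorem~\ref{path} is best possible, and the degree bound cannot be lowered to $m+2$.

\begin{prop}\label{lower}
For every $m\ge 2$, there exist
\begin{itemize}
\item[$(i)$] an $(m+2)$-connected graph that is not $(2,m)$-linked, and
\item[$(ii)$] $(m+1)$-connected graphs of arbitrarily large minimum degree that are not $(2,m)$-linked.
\end{itemize}
\end{prop}

Hence $m+3\le f(m)\le m+16$ for $m\ge 2$. The upper bound improves on $2m+2$ for all $m\ge 15$. We do not determine the constant term, so the exact value of $f(m)$ remains open for $m\ge 4$. Applying Theorem~\ref{path} to $G-e$ also shows that every edge $e$ of an $(m+17)$-connected graph $G$ lies on a nonseparating induced cycle avoiding any $m$ given vertices not incident with $e$. Such cycles were studied by Hong, Kang and Yu~\cite{HKY}, and the previous bound was $2m+3$ (see \cite{QY}).

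Our proof extends from paths to trees, where it improves the bound of \cite{TLH} whenever $m>5r+4$.

\begin{theo}\label{tree}
Let $m\ge 1$ and $r\ge 2$, and let $G$ be an $(m+r)$-connected graph with minimum degree at least $m+7r+2$. Let $A,B\subseteq V(G)$ be disjoint, with $|A|=m$ and $|B|=r$. Then $G-A$ contains a tree $R$ such that $B\subseteq V(R)$, all leaves of $R$ are in $B$, and $G-V(R)$ is connected.
\end{theo}

With a larger constant, $B$ may be split into any number of classes. The bound $8(m+r)$ on the connectivity for this problem follows from a theorem of Kawarabayashi and Yu~\cite{KY} on knitted graphs.

\begin{theo}\label{knit}
Let $A,B_1,\ldots,B_h$ be disjoint nonempty sets of vertices of a graph $G$, with $|A|=m$ and $|B_1\cup\cdots\cup B_h|=r\ge 1$. If $G$ is $(m+r)$-connected and has minimum degree at least $m+121r+84$, then $A,B_1,\ldots,B_h$ are contained, respectively, in pairwise disjoint connected sets.
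\end{theo}

The bounds in \cite{DLXY,TLH} come from an estimate on the number of edges. That estimate is sharp, and converting it to a degree condition costs a factor of two. To avoid this factor, we construct a minor in which two different contractions are available, and add the two resulting estimates. The main difficulty is to construct the minor while keeping control of both connectivity and degrees. We do so by contracting a smallest tree through the prescribed vertices, one vertex at a time. Passing to one side of a small separation, and linking to a highly connected subgraph, are standard steps; see \cite{BT96,TW05}.

Section 2 lists the known results that we use. In Section 3, we replace each vertex of $B$ by several alternative roots. The intermediate minor is constructed in Section 4, and the three theorems are derived from it in Section 5. Section 6 contains the examples for Proposition~\ref{lower}.

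\section{Previous results}

For $Y\subseteq V(H)$, let $N_H(Y)$ be the set of vertices outside $Y$ with a neighbor in $Y$. We write $d_H(x)$ for the degree of $x$, $\delta(H)$ for the minimum degree, and $[k]$ for $\{1,\ldots,k\}$.

A {\it rooted graph} is a pair $(H,Z)$ with $\emptyset\ne Z\subsetneq V(H)$. The vertices in $Z$ are its {\it roots}, and $X=V(H)\setminus Z$ is its {\it interior}. We say that $(H,Z)$ is {\it well connected} if $|N_H(Y)|\ge |Z|$ for every nonempty $Y\subseteq X$. Equivalently, every such $Y$ has at least as many neighbors in $X\setminus Y$ as there are roots with no neighbor in $Y$.

The first result is due to Du, Li, Xie and Yu~\cite{DLXY} when $|B|=2$, and to Tang, Liu and Hong~\cite[Theorem 1.1]{TLH} in general. Theorem~\ref{path} needs only the case $|B|=2$, and Theorem~\ref{knit} does not use it.

\begin{lem}\label{edges}
Let $(H,Z)$ be a well connected rooted graph with interior $X$, and let $Z$ be partitioned into nonempty sets $A$ and $B$. If $A$ and $B$ are not contained in disjoint connected sets, then at most $(|Z|-1)|X|+1$ edges of $H$ have an end in $X$.
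\end{lem}

The cited theorems make no connectivity assumption. They say that one can replace some subsets of $X$, each with at most $|Z|-1$ neighbors, by cliques on their neighborhoods, and make $Z$ a clique, so that the resulting graph $H'$ has at most $(|Z|-1)|V(H')|-\binom{|Z|}{2}+1$ edges. (In \cite{DLXY}, the edge between the two vertices of $B$ is not added, and the term $+1$ is absent.) In a well connected rooted graph there is no nonempty subset to replace, and Lemma~\ref{edges} follows.

For Theorem~\ref{knit} we need the following results of Mader~\cite{Ma72} and of Thomas and Wollan~\cite{TW05}.

\begin{lem}\label{mader}
Every graph with average degree at least $4k$ has a $k$-connected subgraph.
\end{lem}

\begin{lem}\label{linked}
Every $10k$-connected graph is $k$-linked. That is, for any distinct vertices $s_1,\ldots,s_k,t_1,\ldots,t_k$, it has disjoint paths from $s_i$ to $t_i$, $i\in[k]$.
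\end{lem}

The last result is essentially \cite[Lemma 4.1]{TLH}. We include a proof, since we also want an induced path when $r=2$.

\begin{lem}\label{nonsep}
Let $G$ be an $(r+1)$-connected graph, and let $A,B$ be nonempty sets contained in disjoint connected sets, with $|B|=r\ge2$. Then $G-A$ contains a tree $R$ such that $B\subseteq V(R)$, all leaves of $R$ are in $B$, and $G-V(R)$ is connected. If $r=2$, then $R$ may be chosen to be an induced path.
\end{lem}

\pf Choose a maximal connected set $D\supseteq A$ such that $B$ lies in one component of $G-D$, and let $U=N_G(D)$. By maximality, every tree in $G-D$ containing $B$ contains $U$. Every component of $G-D$ meets $U$, so $G-D$ is connected.

Suppose some vertex $v$ is not in $D\cup U$. Since $U$ separates $v$ from $D$, Menger's theorem gives $r+1$ paths in $G-D$ from $v$ to $U$ that pairwise meet only in $v$. Extend their union to a spanning tree $F$ of $G-D$. At least $r+1$ components of $F-v$ meet $U$, and one of these misses $B$. Deleting it from $F$ leaves a tree that contains $B$ but not $U$, a contradiction.

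Hence $V(G-D)=U$. Let $R$ be a smallest tree in $G-D$ containing $B$. Its leaves are in $B$, and $G-V(R)=G[D]$. If $r=2$, then $R$ is a shortest path in $G-D$, and so is induced. \qed

\section{Strict rooted graphs}

Let $(H,Z)$ be a rooted graph with interior $X$. We call it {\it strict} if it is well connected and $|N_H(Y)|>|Z|$ for every nonempty proper subset $Y$ of $X$. The {\it surplus} of $x\in X$ is $d_H(x)-|Z|$, and the surplus of $(H,Z)$ is the minimum surplus of an interior vertex. A vertex of positive surplus has an interior neighbor.

A {\it root contraction} of $(H,Z)$ is a rooted graph obtained by contracting disjoint connected sets, each of which meets $Z$; its roots are the images of the vertices in $Z$. The {\it branch set} of a vertex is its preimage in $V(H)$. The following facts are immediate from the definitions.
\begin{itemize}
\item[(a)] If $(H,Z)$ is well connected, then every component of $H[X]$ is adjacent to every root. In particular, $H$ is connected.
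\item[(b)] Contracting connected subsets of $Z$ preserves being well connected.
\item[(c)] If $(H,Z)$ is strict and has positive surplus, then $(H,Z\cup\{x\})$ is well connected for every $x\in X$.
\end{itemize}

\begin{lem}\label{tighten}
Let $(H,Z)$ be well connected, with interior $X$. Then there exist a nonempty set $Y\subseteq X$ and a partition of $V(H)\setminus Y$ into $|Z|$ connected sets, each containing exactly one vertex of $Z$ and exactly one vertex of $N_H(Y)$, such that contracting these sets gives a strict rooted graph.
\end{lem}

\pf By (a), $N_H(X)=Z$. So we may choose a minimal nonempty $Y\subseteq X$ with $|N_H(Y)|=|Z|$. Let $S=N_H(Y)$.

We claim that $H-Y$ has $|Z|$ disjoint paths from $Z$ to $S$. Otherwise, some set $W$ of fewer than $|Z|$ vertices of $H-Y$ meets all such paths. The vertices reachable from $Y$ in $H-W$ then form a nonempty subset of $X$ whose neighborhood lies in $W$, a contradiction.

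Each of these paths contains exactly one vertex of $Z$ and one of $S$. Any component left in $H-Y$ after deleting the paths has no neighbor in $Y$, so it has a neighbor on one of the paths; add it to that path. This gives the partition. The contraction does not change the number of neighbors of any subset of $Y$, so the result is strict by the minimality of $Y$. \qed

\medskip

We call this operation {\it tightening}. It does not change the surplus of any vertex that stays in the interior.

Now let $A,B$ be disjoint nonempty sets of vertices of a graph $G$, and let $c\ge 2$. A {\it $c$-fold model} of $(G,A,B)$ is a rooted graph $(H,Z)$ with distinct {\it marked} roots $u_{b,i}$ ($b\in B$, $i\in[c]$), for which there are pairwise disjoint connected sets $V_v$ ($v\in V(H)$) and $W_b$ ($b\in B$) in $G$ such that
\begin{itemize}
\item $G$ has an edge between $V_v$ and $V_w$ whenever $vw\in E(H)$,
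\item $b\in W_b$, and $G$ has an edge between $W_b$ and $V_{u_{b,i}}$, for all $b\in B$ and $i\in[c]$, and
\item each vertex of $A$ lies in $V_z$ for some unmarked root $z$.
\end{itemize}
We write $U_i=\{u_{b,i}:b\in B\}$. Any one of the sets $U_i$ can stand in for $B$, in the following sense.
\begin{itemize}
\item[(d)] Let $B_1,\ldots,B_h$ partition $B$, and let $i\in[c]$. Suppose $H$ has disjoint connected sets $C_0,\ldots,C_h$ such that $C_0$ contains all unmarked roots and $C_j\supseteq\{u_{b,i}:b\in B_j\}$ for $j\in[h]$. Then $A,B_1,\ldots,B_h$ are contained in disjoint connected sets of $G$.
\end{itemize}
Indeed, replace each vertex $v$ by $V_v$, and add $W_b$ to the $j$th set for every $b\in B_j$.

\begin{lem}\label{ports}
Let $G$ be $(m+r)$-connected, and let $A,B\subseteq V(G)$ be disjoint, with $|A|=m\ge1$ and $|B|=r\ge1$. Let $c\ge 2$ and $d\ge1$. If $\delta(G)\ge m+r+cr+d$, then $(G,A,B)$ has a well connected $c$-fold model with surplus at least $d$.
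\end{lem}

\pf The rooted graph $(G,A\cup B)$ is well connected. For, if $Y$ is a nonempty subset of its interior, then $N_G(Y)$ either contains $A\cup B$ or is a cut of $G$. Its surplus is at least $cr+d$.

For each pair $(b,i)\in B\times[c]$ in turn, tighten the current rooted graph, and then make a new root $u_{b,i}$ of an interior neighbor of the root whose branch set contains $b$. Such a neighbor exists by (a). Each round lowers the surplus by at most one, and the rooted graph stays well connected by (c). Tightening never identifies two roots and keeps adjacent roots adjacent.

Finally, let $W_b$ be the branch set containing $b$, and delete the $r$ corresponding roots. Every subset of the interior loses at most $r$ neighbors, while the number of roots falls by $r$. So the result is well connected and has surplus at least $d$. \qed

\section{An intermediate minor}

In this section, we make the roots induce a connected subgraph. The cost in surplus depends only on the number of marked roots.

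\begin{lem}\label{main}
Let $(H,Z)$ be a well connected rooted graph, let $M\subseteq Z$ with $|M|=q$, and let $d\ge1$. Suppose that $(H,Z)$ has surplus at least $d+q+3$. Then $(H,Z)$ has a strict root contraction $(H',Z')$ such that
\begin{itemize}
\item[$(i)$] $H'[Z']$ is connected,
\item[$(ii)$] $(H',Z')$ has surplus at least $d$, and
\item[$(iii)$] no branch set contains a vertex of $M$ together with another vertex of $Z$.
\end{itemize}
\end{lem}

\pf Let $T$ be a tree in $H$ containing $Z$, with $|V(T)|$ minimum. Fix a vertex of $Z$ as the top of $T$, so that we may speak of children and descendants. For $v\in V(T)$, let $T_v$ be the set consisting of $v$ and its descendants. All leaves of $T$ are in $Z$, so every vertex of $V(T)\setminus Z$ has a child. The tree $T$ stays fixed throughout the proof.

We construct a sequence of root contractions of $(H,Z)$. A root of the current graph is {\it marked} if its branch set meets $M$. Each vertex of the current graph is named after a vertex in its branch set; interior vertices are vertices of $H$ and keep their own names. An interior vertex $z\in V(T)$ is {\it low} if none of its children is interior, and a low vertex is {\it clean} if none of its children is the name of a marked root. We alternate between two operations, starting with the first.
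\begin{itemize}
\item {\it Tighten.} Apply Lemma~\ref{tighten}, and give each new root the name of its vertex in $N(Y)$. Stop if no vertex of $T$ is now interior.
\item {\it Absorb.} Choose a low vertex $z$, choosing a clean one if possible. If $z$ has unmarked children, let $C$ be the set of all of them; otherwise let $C$ consist of one marked child. Contract $C\cup\{z\}$ to a root named $z$.
\end{itemize}
Claims (1)--(5) below apply to every initial segment of this process, and together they show that the next operation can always be performed.

\begin{itemize}
\item[(1)] As long as $z\in V(T)$ is interior, each child of $z$ is the name of a current vertex adjacent to $z$. Once that vertex is a root, it remains a root, and does not change between marked and unmarked, as long as $z$ is interior.
\end{itemize}
If $z$ stays interior in a tightening, then its children are in $Y\cup N(Y)$. They keep their names, and a root among them is identified with no other root. Absorbing a vertex $z'\ne z$ affects only $z'$, which keeps its name, and children of $z'$. This proves (1). In particular, the set $C\cup\{z\}$ in an absorption is connected, and $C$ is a nonempty set of roots.

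\begin{itemize}
\item[(2)] If an interior vertex $x$ is adjacent to a root named $v\in V(T)$, then $N_H(x)\cap T_v\ne\emptyset$.
\end{itemize}
This holds initially. After a tightening, $x$ is adjacent to the root named $v$ only if it was adjacent to the vertex named $v$ before. After absorbing $z$, a vertex $x$ is adjacent to the root named $z$ only if it was adjacent to $z$ or to a child $v$ of $z$, and $T_v\subseteq T_z$. So (2) follows by induction.

\begin{itemize}
\item[(3)] There is a set $\Pi\subseteq V(T)$ with $|\Pi|\le q$ such that $T_v\cap\Pi\ne\emptyset$ whenever $v$ is a marked child of a vertex being absorbed.
\end{itemize}
If only clean vertices are absorbed, take $\Pi=\emptyset$. Otherwise, consider the moment just before the first absorption of a vertex that is not clean. Let $\Pi$ be the set of vertices of $T$ that are names of marked roots at that moment. No low vertex is then clean. Hence, starting from any interior vertex of $T$ and passing to interior children for as long as possible, we reach a vertex with a child in $\Pi$.

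Now let $v$ be a marked child of a vertex $z$ being absorbed. Then $z$ was interior at the moment in question. If $v$ was also interior, then $T_v\cap \Pi\neq\emptyset$ by the previous paragraph. If not, then by (1) it was already a marked root, so $v\in\Pi$. This proves (3).

\medskip

Absorbing $z$ lowers the number of roots by $|C|-1$. It lowers the degree of another interior vertex $x$ by at most $|C|$, with equality only if $x$ is adjacent to $z$ and to every root in $C$. In that case we say that $z$ {\it charges} $x$. Thus the surplus of $x$ falls only when $x$ is charged, and then by one.

\begin{itemize}
\item[(4)] Each vertex $x$ is charged at most $q+3$ times.
\end{itemize}
Let $N=N_H(x)$. Every vertex $z$ that charges $x$ belongs to $N\setminus Z$. By (2), $T_v$ meets $N$ for each child $v$ of $z$ that is unmarked when $z$ is absorbed. We divide the vertices that charge $x$ into three classes.

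First, consider those $z$ having a child $v$ with $T_v\cap N=\emptyset$, and choose one such child for each. This child is marked, so $T_v$ meets $\Pi$ by (3). The sets $T_v$ chosen for different vertices are disjoint. For, otherwise, we have $T_{v'}\subsetneq T_v$ for two chosen children $v,v'$; then $T_v$ contains the parent of $v'$, which is in $N$. So this class has at most $q$ members.

Next, consider those $z$ with $N\cap V(T)\subseteq T_z$. There is at most one, since two such vertices would be descendants of each other.

For every remaining $z$, each component of $T-z$ meets $N$. Suppose there are three such vertices $z_1,z_2,z_3$. At most one of them lies on the path in $T$ between the other two, so we may assume that neither $z_1$ nor $z_2$ does. Then each component of $T-\{z_1,z_2\}$ is a component of $T-z_1$, or is a component of $T-z_2$, or contains $z_3$. In each case it meets $N$. Therefore $(V(T)\setminus\{z_1,z_2\})\cup\{x\}$ is a connected set in $H$ that contains $Z$ and is smaller than $V(T)$, contrary to the choice of $T$. So this class has at most two members, and (4) holds.

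\begin{itemize}
\item[(5)] Every absorption produces a well connected rooted graph.
\end{itemize}
Let $p$ be the number of roots before $z$ is absorbed. By (4), $z$ has surplus at least $d\ge1$, so it has an interior neighbor and the new interior is nonempty. Let $Y$ be a nonempty subset of the new interior. The rooted graph was strict before the absorption, so $Y$ had at least $p+1$ neighbors. It now has at least $p+1-|C|$, which is the new number of roots. This proves (5).

\medskip

Each absorption shrinks the interior, so the process stops, at a strict rooted graph $(H',Z')$ with no vertex of $T$ in its interior. The image of $T$ is connected and lies in $Z'$. It is all of $Z'$, since $Z\subseteq V(T)$. This gives $(i)$, and $(ii)$ follows from (4). Neither operation identifies a marked root with another root, so $(iii)$ holds. \qed

\medskip

Apply Lemma~\ref{main} to the model from Lemma~\ref{ports}, with $M$ the set of its $cr$ marked roots. By $(iii)$, the result is again a $c$-fold model. We obtain the following.

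\begin{lem}\label{model}
Let $G$ be $(m+r)$-connected, and let $A,B\subseteq V(G)$ be disjoint, with $|A|=m\ge1$ and $|B|=r\ge1$. Let $c\ge2$ and $d\ge1$. If
$$\delta(G)\ge m+r+2cr+3+d,$$
then $(G,A,B)$ has a strict $c$-fold model $(H,Z)$ such that $H[Z]$ is connected and the surplus is at least $d$.
\end{lem}

\section{Finding the connected sets}

Throughout this section, $(H,Z)$ is a model given by Lemma~\ref{model}, $X$ is its interior, and $F$ is a spanning tree of $H[Z]$. For $x\in X$, let $s(x)$ be the number of roots not adjacent to $x$. Since the surplus is at least $d$,
\begin{equation}\label{deg}
d_{H[X]}(x)\ge s(x)+d.\tag{$*$}
\end{equation}
For $i\in[c]$, let $t_i(x)$ be the number of components of $F-U_i$ that contain no neighbor of $x$.

\begin{lem}\label{count}
For every $x\in X$, we have $t_1(x)+\cdots+t_c(x)\le s(x)+c-2$.
\end{lem}

\pf Let $w$ be a neighbor of $x$ in $Z$ if there is one, and otherwise let $w\in U_1$. To each component counted by some $t_i(x)$, assign its vertex nearest to $w$ in $F$. This vertex is not adjacent to $x$.

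Suppose $v\ne w$ is assigned to a component of $F-U_i$. Then the vertex following $v$ on the path in $F$ from $v$ to $w$ lies in $U_i$. The sets $U_i$ are disjoint, so $v$ is assigned only once. The vertex $w$ is never assigned if it is adjacent to $x$. Otherwise $w\in U_1$, so $w$ is assigned at most $c-1$ times and is itself counted by $s(x)$. The inequality follows. \qed

\medskip

\noindent{\it Proof of Theorems~\ref{path} and \ref{tree}.} For Theorem~\ref{path}, put $r=2$, $A=\{a_1,\ldots,a_m\}$ and $B=\{b_1,b_2\}$, so that $m+7r+2=m+16$. By Lemma~\ref{nonsep}, it suffices in both theorems to show that $A$ and $B$ are contained in disjoint connected sets. Suppose they are not. Apply Lemma~\ref{model} with $c=2$ and $d=2r-1$; this needs exactly $\delta(G)\ge m+7r+2$.

For $i\in[2]$, obtain $H_i$ from $H$ by contracting each component of $F-U_i$. Let $A_i$ be the set of resulting vertices. It is nonempty and contains the images of all unmarked roots. By (b), $(H_i,A_i\cup U_i)$ is well connected, and its interior is $X$. By (d), $A_i$ and $U_i$ are not contained in disjoint connected sets of $H_i$.

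Each $x\in X$ has at least $|A_i|-t_i(x)$ neighbors among the roots of $H_i$. Writing $e$ for the number of edges of $H[X]$, we get from Lemma~\ref{edges} that
$$e+\sum_{x\in X}\bigl(|A_i|-t_i(x)\bigr)\le (|A_i|+r-1)|X|+1.$$
Thus $e\le 1+\sum_{x\in X}(t_i(x)+r-1)$ for $i\in[2]$. Adding these two inequalities and using Lemma~\ref{count} gives
$$2e\le 2+\sum_{x\in X}\bigl(s(x)+2r-2\bigr).$$
On the other hand, (\ref{deg}) gives $2e\ge\sum_{x\in X}(s(x)+2r-1)$. Hence $|X|\le2$. This is impossible, since $H[X]$ has minimum degree at least $2r-1\ge3$ by (\ref{deg}). \qed

\medskip

\noindent{\it Proof of Theorem~\ref{knit}.} Let $B=B_1\cup\cdots\cup B_h$, and apply Lemma~\ref{model} with $c=40$ and $d=40r+81$. Choose $x\in X$ with $s:=s(x)$ minimum. By Lemma~\ref{count}, there is an index $i$ with $t_i(x)\le s/40+1$.

Make $x$ a root. Contract $x$ together with all components of $F-U_i$ that contain a neighbor of $x$, and contract each other component of $F-U_i$ separately. By (c) and (b), the resulting rooted graph $(H^*,Z^*)$ is well connected. It has $k:=r+1+t_i(x)\le r+2+s/40$ roots.

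By (\ref{deg}), $H[X\setminus\{x\}]$ has minimum degree at least $s+40r+80\ge40k$. So it has a $10k$-connected subgraph $K$, by Lemma~\ref{mader}. There are $k$ disjoint paths in $H^*$ from $Z^*$ to $K$. For, otherwise, a set $W$ of fewer than $k$ vertices meets all such paths, and the vertices reachable from $K-W$ in $H^*-W$ form a nonempty subset of the interior with fewer than $k$ neighbors. Denote the paths by $P_z$ ($z\in Z^*$), where $P_z$ starts at $z$ and meets $K$ only in its other end $y_z$.

Partition $Z^*$ into the classes $Z^*\setminus U_i$ and $\{u_{b,i}:b\in B_j\}$, $j\in[h]$. Let $\pi$ be a permutation of $Z^*$ whose cycles are these classes. Since $\delta(K)\ge10k$, we can choose a neighbor $y'_z$ of each $y_z$ in $K$ so that the $2k$ vertices $y_z,y'_z$ are distinct. By Lemma~\ref{linked}, $K$ has disjoint paths $Q_z$ from $y'_z$ to $y_{\pi(z)}$, $z\in Z^*$.

For each class, the union of $V(P_z)\cup V(Q_z)$ over its members $z$ is a connected set containing that class, and these sets are disjoint. Undoing the contractions and applying (d) completes the proof. \qed

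\section{Lower bounds}

\noindent{\it Proof of Proposition~\ref{lower}.} In both constructions, $A=\{a_1,\ldots,a_m\}$ is an independent set, and $A'=A\setminus\{a_m\}$ is nonempty.

For $(i)$, we adapt the planar obstruction to $2$-linkage. Take a path $Q$ with ends $b_1,b_2$, whose vertices are divided into consecutive segments $I_1,\ldots,I_{m+2}$ of $m+2$ vertices each. Take a second path $v_1\ldots v_{m+2}$, and join $v_i$ to every vertex of $I_i$. Join $a_m$ to $b_1,b_2,v_1,\ldots,v_{m+2}$, and join every vertex of $A'$ to every vertex of $Q$. Call this graph $G$.

If we identify the vertices of $A'$ to a single vertex $a'$, the resulting graph can be drawn in a disc, without crossings, with $b_1,a_m,b_2,a'$ on the boundary in this order. So every $b_1$-$b_2$ path in $G-A$ separates $a_m$ from $A'$, and $G$ is not $(2,m)$-linked.

Now let $S\subseteq V(G)$ with $|S|\le m+1$. Suppose first that $A'\not\subseteq S$. Then $(A'\cup V(Q))\setminus S$ is connected, each $v_i$ has a neighbor in this set, and $a_m$ has a neighbor $v_i\notin S$. So $G-S$ is connected. Suppose instead that $A'\subseteq S$, so that $|S\setminus A'|\le2$. The path $v_1\ldots v_{m+2}$, the edges from it to $Q$, and the edge $v_1a_m$ form a plane tree with no vertex of degree two. The cycle $a_mb_1Qb_2a_m$ passes through its leaves in order. So $G-A'$ has a spanning Halin graph and is $3$-connected, and again $G-S$ is connected. This proves $(i)$.

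For $(ii)$, let $n>m$. Take a path $v_1\ldots v_n$, and join each of its vertices to every vertex of $A$. For each $i\in[n-1]$, add a clique on $n$ new vertices, and join all of them to every vertex of $A'\cup\{v_i,v_{i+1}\}$. The resulting graph $G$ has minimum degree at least $n$. Every $v_1$-$v_n$ path in $G-A$ contains all the neighbors $v_1,\ldots,v_n$ of $a_m$, so $G$ is not $(2,m)$-linked.

Let $S\subseteq V(G)$ with $|S|\le m$. If $A'\not\subseteq S$, then a vertex of $A'\setminus S$ is adjacent to every vertex outside $A$, and each vertex of $A$ has a neighbor outside $A\cup S$. So $G-S$ is connected. If $A'\subseteq S$, then $G-S$ is connected because $G-A'$ is $2$-connected. This proves $(ii)$. \qed

\medskip

{\it Remark.} Add $r-2$ vertices adjacent to all other vertices to the graph in $(ii)$. Take $B_1=\{v_1,v_n\}$, and put the new vertices in other classes. This shows that the connectivity $m+r$ in Theorem~\ref{knit} is also best possible for all $m,r\ge2$, whatever the minimum degree.

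\end{document}
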